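# Complete Projection beyond Sender-Driven Choice in Asynchronous Multiparty Session Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiparty session type describes a protocol globally, and projection derives one state machine per role. Majumdar, Mukund, Stutz and Zufferey gave a sufficient condition for the result to be a correct asynchronous implementation. Later work found an exact condition for protocols in which one sender makes each choice.

We give a projectability condition that is sound for arbitrary choice and complete for all *confluent* protocols. These may contain races, parallel composition, crossing messages and optional termination, and every implementable protocol is equivalent to one of them. Their implementability is PSPACE-complete, and in co-NP without optional termination. We also decide implementability for unambiguous protocols that can always terminate. A single non-confluent choice among four roles makes the problem undecidable. Finally, the original soundness theorem fails under its own semantics for infinite executions, and we identify the missing condition.

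**Keywords:** multiparty session types, implementability, communicating state machines

## 1 Introduction

The roles of a distributed protocol must agree on one course of events, although each sees only its own messages. Multiparty session types [2] start from a global description and project it on to the roles. The global type is *implementable* if some deadlock-free system of local machines has exactly the specified executions.

Majumdar et al. [1] introduced *sender-driven* choice, in which one role selects a branch by sending to any other role. Their main theorem says that projectable types are implementable. Li et al. then gave a complete projection for these types [4] and showed the problem to be co-NP-complete [5]. Stutz and D'Osualdo [8] reached protocol state machines, provided these are *tame*: sender-driven, without transitions from final states, and restricted in their use of channels. Di Giusto et al. [9] handle some other forms of choice, for finite executions. Without any restriction, the problem is undecidable [8, 11].

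In this paper, we replace these restrictions by *confluence*: two branches either contradict each other on some role, or they are independent and commute. For confluent protocols, projectability and implementability coincide. In particular, implementability is decidable for all sender-driven protocol state machines, tame or not.

The key idea is to ask whether the protocol can catch up with an execution of its projections. It suffices that it can always consume one more event. A shortest counterexample exceeds a specified execution by a single event, so we can search for it in the protocol and never explore unbounded channels.

We treat two semantics for infinite executions. The *strict* semantics of [1] requires one path of the protocol to explain the whole execution. The *limit* semantics allows a different path for each prefix. Our results on implementability are as follows. The co-NP lower bound is from [5, 7].

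| Protocols | Limit semantics | Strict semantics |
|---|---|---|
| confluent, no transitions from final states | co-NP-complete | in co-NP |
| confluent | PSPACE-complete | PSPACE-complete |
| global types, arbitrary choice, three roles | PSPACE-complete | PSPACE-complete |
| unambiguous, can always terminate | PSPACE-complete | undecidable |
| unambiguous | undecidable | undecidable |
| global types, one mixed choice, four roles | undecidable | undecidable |

## 2 Multiparty Session Types with Arbitrary Choice

We first define protocols, which generalise global types, and then their projection.

### 2.1 Global Types and Protocols

An *event* is a send $p\triangleright q!m$ or a reception $q\triangleleft p?m$, with $p\ne q$. It belongs to the role written first. For a finite or infinite word $w$ of events, $w|_p$ is the subsequence of events of $p$. The role $p$ is *active* in $w$ if $w|_p\neq\varepsilon$.

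A *valuation* $\xi$ gives the contents of the FIFO channel of each ordered pair of roles. A word is *feasible from* $\xi$ if, in every prefix and on every channel, the messages received form a prefix of the initial contents followed by the messages sent. "Feasible" alone refers to the empty valuation. We compare words role by role:

- $v\sqsubseteq w$ if $v|_p$ is a prefix of $w|_p$ for all $p$, and $v\equiv w$ if $v|_p=w|_p$ for all $p$.
- $v$ and $w$ are *compatible* if, for all $p$, one of $v|_p$ and $w|_p$ is a prefix of the other.
- For finite $v$, the word $w/v$ is obtained from $w$ by deleting, for each $p$, as many initial events of $p$ as $v$ has (all of them if $w$ has fewer).

**Definition 1 (Protocol).** A *protocol* $G$ is a finite automaton with initial state $s_0$, whose labels are non-empty finite words of events. Each state $s$ has a valuation $\xi(s)$. We require that:

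- $\xi(s)$ is empty if $s$ is initial or final;
- the label of a transition from $s$ to $s'$ is feasible from $\xi(s)$ and leads to $\xi(s')$;
- every state is reachable, and every non-final state has an outgoing transition.

A path used as a word stands for the concatenation of its labels. A path is *terminating* if it ends in a final state, and *maximal* if it is terminating or infinite. A *cycle* is a non-empty closed path. A protocol is *sink-final* if no transition leaves a final state.

A *global type* is a protocol whose labels are exchanges $p\to q{:}m$, short for $p\triangleright q!m\cdot q\triangleleft p?m$. The types of [1] become sink-final global types once their $\varepsilon$-transitions are contracted. High-level message sequence charts (HMSCs) become protocols by linearising each chart. All complexity bounds refer to this representation as automata.

**Definition 2 (Confluence).** A protocol is *confluent* if the following holds for all distinct transitions $s\xrightarrow{\beta}s_1$ and $s\xrightarrow{\gamma}s_2$ with compatible labels: no role is active in both labels, and there are transitions $s_1\xrightarrow{\gamma}s'$ and $s_2\xrightarrow{\beta}s'$ for some $s'$.

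Confluence can be checked in polynomial time. It holds vacuously for *sender-driven* protocols, where the labels at each branching state begin with distinct sends of one role. It also holds vacuously for deterministic global types in which any two exchanges leaving a state share a role. It is preserved by the interleaving product of protocols over disjoint roles.

**Example 3 (Replicated requests).** A server forwards each request to two workers, and the client takes their replies in either order:

$$\mu t.\ C\to S{:}\mathit{req}.\ S\to W_1{:}\mathit{req}.\ S\to W_2{:}\mathit{req}.\ +\begin{cases}W_1\to C{:}\mathit{rep}.\ W_2\to C{:}\mathit{rep}.\ t\\ W_2\to C{:}\mathit{rep}.\ W_1\to C{:}\mathit{rep}.\ t\end{cases}$$

This type is confluent, since the branches disagree on the next event of $C$. Each role has a fixed sequence of sends, so no sender-driven global type can express the choice. The type never terminates, so a theory of finite executions does not apply either.

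### 2.2 Generalised Projection

**Definition 4 (Projection).** The *projection* $G{\upharpoonright}p$ is the deterministic automaton obtained by erasing the events of other roles and applying the subset construction. Its finite traces are the prefixes of the words $u|_p$, for paths $u$ from $s_0$. It accepts $u|_p$ for the terminating paths $u$.

We describe the protocol from a state $s$ by two sets of finite words feasible from $\xi(s)$:

- $\mathrm{Pre}(s)$ contains those $w$ with $w\sqsubseteq\pi$ for some path $\pi$ from $s$.
- $\mathrm{End}(s)$ contains those $w$ with $w\equiv\pi$ for some terminating path $\pi$ from $s$.

For the projections, let $K$ be the set of finite feasible words $w$ such that each $w|_p$ is a trace of $G{\upharpoonright}p$. Let $K_{\rm end}$ contain those that leave all channels empty and for which each $w|_p$ is accepted. Put $K(u)=\{w\mid uw\in K\}$, and define $K_{\rm end}(u)$ likewise. For every path $u$ from $s_0$ to $s$,

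$$\mathrm{Pre}(s)\subseteq K(u)\quad\text{and}\quad \mathrm{End}(s)\subseteq K_{\rm end}(u).\tag{1}$$

A state $s$ *follows* a word $w$ if there is a path $y\beta$ from $s$, with last transition $\beta$, such that no role active in $w$ is active in $y$, some role active in $w$ is active in $\beta$, and $\beta$ is compatible with $w$.

**Definition 5 (Projectability).** A protocol is *projectable* if every path $u$ from $s_0$ to a state $s$ satisfies:

- **(Follow)** If $v\in\mathrm{Pre}(s)$, $x$ is an event and $vx\in K(u)$, then $s$ follows $vx$.
- **(Stop)** Let $w\in\mathrm{Pre}(s)\cap K_{\rm end}(u)$. If $w=\varepsilon$, then $s$ is final. Otherwise, some transition from $s$ has a label $\beta\sqsubseteq w$.

A protocol is *starvation-free* if every state $s$ satisfies:

- **(Serve)** Let $I$ be the set of roles that are inactive in some given cycle through $s$. If $w\in\mathrm{Pre}(s)$ is non-empty and has all its active roles in $I$, then some transition from $s$ is compatible with $w$ and has all its active roles in $I$.

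## 3 Type Soundness and Completeness

### 3.1 Type Languages

**Definition 6 (Languages).** In both semantics, the finite words in the language of $G$ are those of $\mathrm{End}(s_0)$. An infinite feasible word $w$ belongs to

- the *strict language* if $w\sqsubseteq\rho$ for some infinite path $\rho$ from $s_0$;
- the *limit language* if all its finite prefixes lie in $\mathrm{Pre}(s_0)$.

Two finite feasible words are indistinguishable in the sense of [1] exactly if they are related by $\equiv$ [1, Appendix B]. Together with Lemma 16 below, this shows that the strict language is the execution language of [1].

### 3.2 Implementability

A *communicating state machine* (CSM) [13] has one finite automaton per role, and the automata communicate over unbounded FIFO channels. They may be non-deterministic but, like guarded local types, have no $\varepsilon$-cycles. A run is *maximal* if it is infinite, or ends with all automata in final states and all channels empty. The language of a CSM consists of the traces of its maximal runs. The CSM is *deadlock-free* if every finite run extends to a maximal one.

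**Definition 7 (Implementability).** A protocol is *implementable* in a semantics if its language in that semantics is the language of a deadlock-free CSM.

**Example 8 (Starvation).** Consider

$$\mu t.\,\bigl(p\to q{:}a.\,t\ +\ p\to q{:}b.\ r\to r'{:}m.\,0\bigr).$$

The projection of [1] is defined on this type, because it eliminates the first branch for $r$ and $r'$ as an empty path. Any implementation lets $r$ send at once and lets $p$ send $a$ forever. It therefore has the trace $r\triangleright r'!m\cdot(p\triangleright q!a)^\omega$. But $r$ is inactive on the only infinite path, so the type is not implementable in the strict semantics. The main theorem of [1] thus needs a correction for infinite words.

### 3.3 Projectability Characterises Implementability

**Theorem 9.** *Let $G$ be a protocol.*

1. *If $G$ is projectable, its projections implement it in the limit semantics. If it is also starvation-free, they implement it in the strict semantics.*
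2. *Let $G$ be confluent. If it is implementable in the limit semantics, it is projectable. If it is implementable in the strict semantics, it is projectable and starvation-free.*
3. *In either semantics, every implementable protocol has the same language as a confluent projectable protocol.*

The proof is in Appendix B. It rests on two points.

**The protocol can catch up.** Condition (Follow) provides a path that consumes part of a given execution and contradicts none of it. The remainder is a shorter execution from a later state, so induction applies.

**Confluence makes the route irrelevant.** In a confluent protocol, a transition compatible with an execution never destroys an explanation of that execution. A failure of (Follow) at any reachable state is therefore a failure of the whole protocol.

The theorem gives the exact correction needed in Example 8.

**Corollary 10.** *A global type of [1] is implementable in the strict semantics if and only if it is implementable in the limit semantics and satisfies the following polynomial-time condition. Whenever a role $r$ is inactive in a cycle through $s$, no path from $s$ has a send as its first event of $r$.*

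*Proof.* All transitions from $s$ have the same sender, which is active in every cycle through $s$. So (Serve) holds exactly if no word $w$ meets its premise. The first event of such a word is a send, since all valuations are empty. A single send of $r$ lies in $\mathrm{Pre}(s)$ exactly if it is the first event of $r$ on some path from $s$. ∎

**Remark 11.** Unlike [1], we allow local states with both sends and receptions. They do not occur in the projections of implementable types of [1]. Suppose the exchange $q\to p{:}m$ is available after a path $u$ to $s$, and $G{\upharpoonright}p$ can also perform a send $x$ after $u|_p$. Then $q\triangleright p!m\cdot x$ lies in $K(u)$ and is not followed by $s$, which violates (Follow).

## 4 Decidability

The upper bounds are proved in Appendix C and the lower bounds in Appendix D.

**Theorem 12.** *Projectability and starvation freedom are decidable in PSPACE. They are in co-NP for sink-final protocols, and in P if the number of roles and the length of labels are fixed. Hence the same bounds hold for implementability of confluent protocols, in both semantics. Implementability is PSPACE-hard, in both semantics, already for sender-driven protocols.*

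A *protocol state machine* [8] is an automaton over single events whose maximal traces are feasible, respect some bound on channel lengths, and leave the channels empty if they are finite. Its states need not determine the channel contents.

**Corollary 13.** *In both semantics, implementability is PSPACE-complete for (i) sender-driven protocol state machines, and (ii) global types with arbitrary, even non-deterministic, choice on at most three roles.*

**Beyond Confluence.** A protocol is *unambiguous* if distinct terminating paths from $s_0$ are never related by $\equiv$. It *can always terminate* if every state can reach a final state. In the next theorem, unambiguity is a promise on the input.

**Theorem 14.** *For unambiguous protocols that can always terminate, implementability in the limit semantics is PSPACE-complete.*

**Limits of Decidability.** One would like to drop the remaining hypotheses. This is impossible in each of the following directions.

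**Theorem 15.** *Implementability is undecidable for deterministic sink-final global types in each of these cases.*

1. *In either semantics: there are four roles, the type can always terminate, only the initial state violates confluence, and each $\equiv$-class contains at most two terminating paths.*
2. *In the limit semantics: there are six roles, and no two distinct maximal paths are related by $\equiv$.*
3. *In the strict semantics: there are four roles, and the type is unambiguous and can always terminate.*

## 5 Related Work

**Complete Projection.** Stutz [3] proved decidability for sender-driven global types that can always terminate. Li et al. [4, 5] separated synthesis by subset construction from the implementability check. We use their projection, and (Follow) takes the place of their conditions on sends and receptions. Li and Wies [7] cover further network models, still for sink-final sender-driven protocols. Corollary 13(i) extends the PSPACE bound of [8] from tame machines to all sender-driven ones. Our search procedure adapts the blocked roles of [1].

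**Generalisations of Choice.** Di Giusto et al. [9] decide realisability over finite executions when a complement of the global type is available. This covers three roles, and deterministic choices whose exchanges pairwise share a role. For the latter class, our results add infinite executions and, for sink-final types, a co-NP bound. Li and Stutz [10] decide *synchronous* realisability of unambiguous protocols in EXPTIME. Theorem 14 is an asynchronous counterpart, in polynomial space. Neither work allows crossing messages in the specification.

**Infinite Executions.** A flaw in the established semantics for infinite words was first reported by Li and Wies [6], who revised the semantics. The limit semantics follows their revision. We also characterise implementability under the unrevised definition.

**Message Sequence Charts and Automata.** The argument that the projections are the only candidate goes back to Alur et al. [12]. Lohrey [11] proved safe realisability EXPSPACE-complete for globally-cooperative HMSCs, a class incomparable with confluent protocols. Undecidability for unrestricted choice is due to [8, 11]. Theorem 15 adds how close it lies to the decidable cases, using the classical encoding of Post's problem by two-tape automata [18]. Our bounded product follows the use of bounded executions in [14]. The counting argument combines the method of Stearns and Hunt [15] with lexicographic normal forms [16], recognised by sleep sets [17].

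## 6 Conclusion

Projectability characterises implementability for confluent protocols, and these express every implementable protocol. Sender-driven choice can be relaxed to confluence while keeping the co-NP bound, whereas optional termination makes the problem PSPACE-complete. We have not treated delegation, data or other network models, and we have not implemented the algorithms.

## A Properties of Executions

Let $\ell\ge1$ bound the number of events that one role has in a label. The *head* of a word lists the first $\ell$ events of each role. The head of $w$ determines whether a label is compatible with $w$, whether a label is $\sqsubseteq w$, and whether a state follows $w$.

A state $s$ follows every non-empty $w\in\mathrm{Pre}(s)$. To see this, take a path $\pi\sqsupseteq w$ and cut it after the first transition that shares an active role with $w$.

Let $G^\circ$ be $G$ with every transition split into single events. Let $B$ be the largest channel length in a state of $G^\circ$. It is at most the total length of the labels of $G$.

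**Lemma 16 (Join).** *Let $v$ and $w$ be compatible and feasible from $\xi$, with $v$ finite. Then $v\cdot(w/v)$ is feasible from $\xi$, and its events of $p$ form the longer of $v|_p$ and $w|_p$. In particular, if $v,w\in K(u)$ are compatible, then $w/v\in K(uv)$.*

*Proof.* The claim about $p$ follows from compatibility. A finite prefix that extends $v$ has the form $v\cdot(w'/v)$ for a finite prefix $w'$ of $w$. On each channel, it receives what $v$ receives or what $w'$ receives. It sends at least what each of them sends. ∎

Call an infinite word an *infinite $K$-word* if all its finite prefixes lie in $K$.

**Lemma 17 (Canonicity).** *$G$ is implementable in the limit semantics if and only if $K=\mathrm{Pre}(s_0)$ and $K_{\rm end}=\mathrm{End}(s_0)$. It is implementable in the strict semantics if and only if, in addition, every infinite $K$-word is $\sqsubseteq$ an infinite path from $s_0$. In each case the projections implement $G$.*

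*Proof.* In both semantics, the finite prefixes of the language form exactly $\mathrm{Pre}(s_0)$. Indeed, if $w\in\mathrm{Pre}(s_0)$, then $w\sqsubseteq\pi$ for a maximal path $\pi$, and $w\cdot(\pi/w)$ is in the language by Lemma 16.

The language of the projections consists of $K_{\rm end}$ and the infinite $K$-words. Under the stated conditions it is the language of $G$, and every trace extends to a word in it. As the projections are deterministic, they are deadlock-free.

Conversely, let a CSM $A$ implement $G$. Its automaton for $p$ has every trace of $G{\upharpoonright}p$ and accepts every word that $G{\upharpoonright}p$ accepts. Local runs can be combined along any feasible word. Hence each word of $K$ is a trace of $A$, and lies in $\mathrm{Pre}(s_0)$ by deadlock freedom. Similarly, each word of $K_{\rm end}$ is in the language of $A$. By König's lemma, so is each infinite $K$-word. The reverse inclusions are (1). ∎

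**Lemma 18 (Cancellation).** *Let $G$ be confluent, and let $\pi$ and $\rho$ be compatible finite paths from the same state. Then there is a path $\rho'\equiv\rho/\pi$ from the end of $\pi$. If $\pi\sqsubseteq\rho$, then $\rho'$ can be chosen to end where $\rho$ ends.*

*Proof.* First let $\pi$ be one transition with label $\beta$, and use induction on $\rho$. The empty path is trivial. Let $\rho=\gamma\rho_1$. If its first transition is $\pi$, take $\rho'=\rho_1$.

Otherwise $\beta$ and $\gamma$ are compatible, so they have disjoint roles and close a diamond. Apply the induction hypothesis to $\rho_1$ and the $\beta$-transition after $\gamma$, obtaining $\rho_1'$. The $\gamma$-transition after $\beta$, followed by $\rho_1'$, is the required path. If $\beta\sqsubseteq\rho$, then $\beta\sqsubseteq\rho_1$, so the end state is preserved.

For longer $\pi$, cancel one transition at a time, using $(\rho/\beta)/\pi_1=\rho/(\beta\pi_1)$. ∎

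## B Proof of Theorem 9

### B.1 Projection Does Not Add Behaviours

**Lemma 19.** *If (Follow) holds, then $K(u)=\mathrm{Pre}(s)$ for every path $u$ from $s_0$ to $s$. If (Stop) also holds, then $K_{\rm end}(u)=\mathrm{End}(s)$.*

*Proof.* By (1), only one inclusion is needed in each case. We use induction on the length of $w$, for all $u$ at once.

Let $w\in K(u)$. The empty word is in $\mathrm{Pre}(s)$. If $w=vx$, then $v\in\mathrm{Pre}(s)$ by induction, so $s$ follows $w$ by a path $y\beta$ to some $s'$. This path is compatible with $w$. By Lemma 16, $w'=w/(y\beta)$ lies in $K(uy\beta)$. It is shorter than $w$, because $\beta$ and $w$ share an active role. So $w'\sqsubseteq\pi$ for a path $\pi$ from $s'$, and $w\sqsubseteq y\beta\pi$.

Now let $w\in K_{\rm end}(u)$, so that $w\in\mathrm{Pre}(s)$. If $w=\varepsilon$, then $s$ is final. Otherwise (Stop) gives a transition $s\xrightarrow{\beta}s'$ with $\beta\sqsubseteq w$. Then $\beta\cdot(w/\beta)\equiv w$, and $w/\beta\in K_{\rm end}(u\beta)$ by Lemma 16. By induction $w/\beta\in\mathrm{End}(s')$, so $w\in\mathrm{End}(s)$. ∎

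**Lemma 20.** *If (Follow) and (Serve) hold, every infinite $K$-word $w$ is $\sqsubseteq$ an infinite path from $s_0$.*

*Proof.* We build paths $u_0=\varepsilon,u_1,\dots$ compatible with $w$, ending in states $s_i$. Put $w_i=w/u_i$. By Lemmas 16 and 19, all finite prefixes of $w_i$ lie in $K(u_i)=\mathrm{Pre}(s_i)$. Take one with the same head as $w_i$, and a path from $s_i$ above it. The first transition of that path is compatible with $w_i$.

Among the roles active in some transition from $s_i$ compatible with $w_i$, choose one that has been inactive for the longest time. Extend $u_i$ by such a transition in which that role is active. This defines an infinite path $\rho$ compatible with $w$.

Let $I$ be the set of roles with finitely many events in $\rho$. For $p\notin I$, compatibility makes $w|_p$ a prefix of $\rho|_p$. Choose $i$ so large that every transition taken from step $i$ onwards is taken infinitely often, and every role outside $I$ has been active more recently than every role in $I$. It suffices to show that no role of $I$ is active in $w_i$. Suppose otherwise.

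The state $s_i$ lies on a cycle whose inactive roles are exactly $I$. Each transition taken from step $i$ onwards lies on a cycle without events of $I$. Such a cycle restores the valuation, so it sends nothing to $I$. Hence, in $w_i$, no role outside $I$ sends to a role in $I$.

Take a finite prefix of $w_i$ with the same head, and let $v$ be its subsequence of events of $I$. By the previous paragraph, $v$ is feasible from $\xi(s_i)$. So $v\in K(u_i)=\mathrm{Pre}(s_i)$, and $v\neq\varepsilon$. Now (Serve) gives a transition that involves only $I$ and is compatible with $v$, hence with $w_i$. Step $i$ would then have chosen a role of $I$, a contradiction. ∎

Part 1 follows from Lemmas 17, 19 and 20.

### B.2 Implementable Confluent Protocols Are Projectable

Let $G$ be confluent and implementable in either semantics. Let $u$ be a path from $s_0$ to $s$.

**(Follow).** If $w\in K(u)$, then $uw\sqsubseteq\rho$ for a finite path $\rho$, by Lemma 17. Lemma 18 gives a path $\rho'\equiv\rho/u$ from $s$, and $w\sqsubseteq\rho'$. So $w\in\mathrm{Pre}(s)$, and $s$ follows $w$ if $w\ne\varepsilon$.

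**(Stop).** If $w\in K_{\rm end}(u)$, then $uw\equiv\rho$ for a terminating path $\rho$. Lemma 18 gives a terminating path $\rho'\equiv w$ from $s$. Either it is empty and $s$ is final, or its first label is $\sqsubseteq w$.

**(Serve).** Assume the strict semantics. Let $z$ be a cycle through $s$ with inactive roles $I$, and let $w$ be as in (Serve). The words $w$ and $z^n$ have disjoint roles, so $uwz^\omega$ is an infinite $K$-word by Lemma 16. By Lemma 17, it is $\sqsubseteq$ an infinite path. Let $\rho$ be a finite prefix of this path with $uw\sqsubseteq\rho$.

The paths $uz^n$ and $\rho$ are compatible. For large $n$, the word $\rho/(uz^n)$ has only events of $I$, and $w$ is $\sqsubseteq$ it. By Lemma 18, it is equivalent to a path from $s$. The first transition of this path is as required. This proves part 2.

### B.3 The Bounded Product

Define an automaton $\widehat G$ from the CSM of the projections. Its transitions are the steps of this CSM between configurations with at most $B$ messages per channel. We keep the part reachable from the initial configuration. Its final states are the final configurations.

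The automaton $\widehat G$ is confluent. It is deterministic, and distinct events of one role are incompatible. Enabled events of different roles commute within the bound: they use different channels, or one sends to and the other receives from a channel that is neither empty nor full. It satisfies Definition 1, except that a non-final state may lack outgoing transitions. Lemma 18 does not use that requirement.

Every path of $G$ is, as a word, a path of $\widehat G$, and terminating paths stay terminating. Omitting initial states, we have

$$\mathrm{Pre}_G\subseteq\mathrm{Pre}_{\widehat G}\subseteq K,\qquad \mathrm{End}_G\subseteq\mathrm{End}_{\widehat G}\subseteq K_{\rm end}.\tag{2}$$

Let $G$ be implementable. By Lemma 17, all these inclusions are equalities. So each finite path $u$ of $\widehat G$ satisfies $u\sqsubseteq\pi$ for a maximal path $\pi$ of $G$. Apply Lemma 18 in $\widehat G$. If $\pi$ is terminating, $u$ extends to a terminating path. If $\pi$ is infinite, a long prefix of $\pi$ yields a proper extension of $u$. Hence $\widehat G$ is a protocol, with the same limit language as $G$.

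The strict language of $\widehat G$ contains that of $G$, and its infinite words are infinite $K$-words. So the strict languages also agree if $G$ is implementable in the strict semantics. By part 2, $\widehat G$ is projectable. This proves part 3. ∎

## C Upper Bounds

### C.1 Searching the Specified Executions

The *summary* of a word consists of its head and the first $\ell$ messages it sends on each channel.

The *scanner* from $s$ is a non-deterministic procedure that walks along a path of $G^\circ$ from $s$. It keeps or drops each event. Once it drops an event of $p$, the role $p$ is *blocked*, and all its later events are dropped. The scanner stores:

- the current state of $G^\circ$ and the set of blocked roles;
- the summary of the kept word;
- for each channel, a counter holding its length after the kept word, starting from $\xi(s)$ and saturating at $B+1$.

A reception may be kept only if its counter is positive.

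**Lemma 21.** *The kept words are, up to $\equiv$, exactly the words of $\mathrm{Pre}(s)$. A counter is zero exactly if the kept word leaves its channel empty. Every reachable configuration of the scanner is reachable in polynomially many steps.*

*Proof.* While the receiver of a channel is not blocked, the counter is at most the channel's length in the current state, so it does not saturate. Afterwards it never decreases. Zero tests are therefore exact.

The $j$-th kept send or reception on a channel is the $j$-th one of the path, so the message values match. A kept word is thus feasible and lies in $\mathrm{Pre}(s)$. Conversely, let $v\in\mathrm{Pre}(s)$ with $v\sqsubseteq\pi$, and keep the events of $v$ along $\pi$. Each kept reception takes an initial message or one sent earlier in $\pi$. Since $v$ is feasible, that send is kept too, so the counter is positive.

The blocked set and the summary only grow. A counter is determined by the current state until an end of its channel is blocked, and is monotone afterwards. So every run splits into polynomially many phases, in each of which the current state determines the configuration. A shortest run repeats no state within a phase. ∎

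### C.2 Upper Bounds of Theorem 12

**(Follow).** Consider a violation $u,s,v,x$, where $x$ belongs to $p$. Then $v|_p$ has fewer than $\ell$ events. Otherwise $v$ and $vx$ would have the same head, and $s$ follows $v$. Hence $x$ and the summary of $v$ determine $v|_p$, the head of $vx$, and whether $vx$ is feasible from $\xi(s)$.

Guess $s$, $x$ and a short scanner run for this summary. Check that $vx$ is feasible, and check by graph reachability that $s$ does not follow $vx$. By (1), it remains to find a path $u$ to $s$ such that $(uvx)|_p$ is a trace of $G{\upharpoonright}p$. This is an emptiness test on the product of two copies of $G^\circ$, with the events of other roles erased. So (Follow) is in co-NP.

**(Serve).** Guess $s$, $I$ and a short scanner run for $w$. Delete the transitions that involve $I$. A suitable cycle exists exactly if the strongly connected component of $s$ has a transition and involves every role outside $I$. The remaining conditions depend only on the head of $w$. So (Serve) is in co-NP.

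**(Stop).** Guess $u$ step by step, followed by a scanner run for $w$ that ends with all counters zero. In parallel, guess for each role $p$ a terminating path of $G^\circ$ with the same events of $p$ as $uw$, storing only its current state. The head of $w$ determines whether (Stop) is violated. This uses non-deterministic polynomial space, which suffices by Savitch's theorem.

**Sink-final protocols.** Here (Follow) implies (Stop). Let $w\in\mathrm{Pre}(s)\cap K_{\rm end}(u)$, and let $\pi\sqsupseteq w$ be a maximal path from $s$. Suppose $\pi/w$ has a first event $x$, of role $p$. By Lemma 16, $wx\in K(u)$. The channels are empty after $uw$, so $x$ is a send.

Some terminating path $u'$, ending in $s'$, has $u'|_p=(uw)|_p$. Then $x\in K(u')$. But $K(u')=\mathrm{Pre}(s')=\{\varepsilon\}$ by Lemma 19, a contradiction. Hence $\pi\equiv w$, so $\pi$ is terminating and (Stop) holds.

**Fixed parameters.** If the number of roles and $\ell$ are fixed, all these searches have polynomially many configurations. They then run in polynomial time. ∎

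All three searches can be run on the fly in polynomial space. The PSPACE bound therefore also holds for *implicit* protocols. By this we mean that states, labels and valuations have polynomial size, and that transitions, valuations and finality are computable in polynomial space.

### C.3 Upper Bounds of Corollary 13

(i) Remove $\varepsilon$-transitions and states that lie on no maximal path. Every cycle preserves the length of each channel, since iterating it would otherwise violate feasibility or boundedness. So channel lengths are at most the number of states. Pairing states with channel contents gives an implicit sender-driven protocol with the same paths.

(ii) Apply the subset construction over the alphabet of exchanges. It preserves the finite paths and the terminating paths as words, and the infinite ones by König's lemma. With three roles, any two distinct exchanges share a role and disagree on it. The result is thus an implicit confluent protocol with the same languages. ∎

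### C.4 Upper Bound of Theorem 14

We claim that $G$ is implementable in the limit semantics if and only if

- (a) every state of $\widehat G$ can reach a final state,
- (b) $\widehat G$ is projectable, and
- (c) $\mathrm{End}_G=\mathrm{End}_{\widehat G}$.

Necessity was shown in Section B.3, where $\pi$ can now be chosen terminating. Conversely, in a protocol that can always terminate, $\mathrm{Pre}(s_0)$ is the set of prefixes of $\mathrm{End}(s_0)$. So (a) and (c) give $G$ and $\widehat G$ the same limit language, and (b) makes it implementable.

Since $\widehat G$ is implicit, (a) and (b) can be checked in PSPACE. For (c), let $a_n$ and $b_n$ count the $\equiv$-classes of words of length $n$ in $\mathrm{End}_G$ and $\mathrm{End}_{\widehat G}$. By (2), condition (c) says that $a_n=b_n$ for all $n$. By unambiguity, $a_n$ is the number of terminating paths of length $n$ in $G^\circ$.

To express $b_n$ as a number of paths, order the roles and fix a terminating path $\rho$ of $\widehat G$. Build a path $u\sqsubseteq\rho$ by always taking the transition $x$ of the smallest role with $ux\sqsubseteq\rho$. By Lemma 18, this continues until $u\equiv\rho$, and $u$ is then terminating. Each class thus contains exactly one such *greedy* path.

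A terminating path is greedy exactly if it never takes an event that, since the previous event of the same role, was enabled but passed over for a larger role. We enforce this by storing a set $Z$ of forbidden events, initially empty. An event of $p$ may be taken only if it is not in $Z$. Taking it removes the events of $p$ from $Z$, and adds the events of smaller roles enabled in the source state. So $b_n$ counts the accepting paths of length $n$ in an automaton with states of polynomial size.

It follows that $a_n-b_n=\alpha M^n\omega$ for integer vectors $\alpha,\omega$ and an integer matrix $M$ of exponential dimension $N$. All their entries are computable in polynomial space. By the Cayley–Hamilton theorem, it suffices to test $n<N$.

For such $n$, the difference has at most exponentially many bits. Since $\operatorname{lcm}(1,\dots,m)\ge2^{m-1}$, a non-zero difference is non-zero modulo some number with polynomially many bits. Entries of $M^n$ modulo such a number can be computed in polynomial space by recursive squaring. We try all $n$ and all moduli. ∎

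## D Lower Bounds

### D.1 PSPACE-Hardness

**Optional termination.** Deciding whether complete deterministic automata $A_1,\dots,A_k$ accept a common word is PSPACE-hard [19]. Assume $k\ge2$, and use roles $c,d,r_1,\dots,r_k$. The protocol has three phases.

1. Role $c$ sends one bit to each $r_i$ in turn. The permitted bit vectors are the unit vectors and the all-ones vector.
2. Role $c$ chooses a word $x$ letter by letter and sends each letter to all $r_i$. It then sends $\#$ to all $r_i$ and to $d$. Call the state reached a *checkpoint*.
3. Role $d$ sends one message to each $r_i$, and the protocol ends.

After the $i$-th unit vector, the protocol simulates $A_i$, and the checkpoint is final exactly if $A_i$ accepts $x$. After the all-ones vector, the checkpoint is not final. This protocol has polynomial size, is sender-driven and unambiguous, and can always terminate.

Each $r_i$ only receives, first from $c$ and then from $d$, and $d$ has a fixed behaviour. So every finite or infinite $K$-word is $\sqsubseteq$ any maximal path that agrees with the events of $c$. By Lemma 17, implementability in both semantics reduces to $K_{\rm end}=\mathrm{End}(s_0)$.

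In a word of $K_{\rm end}$, role $d$ sends all its messages or none. In the first case the word is in $\mathrm{End}(s_0)$. In the second, it is equivalent to a path to a checkpoint. There, a role $r_i$ that received the bit 1 accepts exactly if $A_i$ accepts $x$. After a unit vector, the checkpoint is therefore final. After the all-ones vector, all roles accept exactly if every $A_i$ accepts $x$.

Hence the protocol is implementable exactly if there is no common word. This gives the lower bounds in Theorem 12, Corollary 13(i) and Theorem 14.

**Three roles.** Universality of a non-deterministic automaton $A$ is PSPACE-hard [20]. Assume that $A$ is trim and accepts some word. Let $q$ send a bit to $r$, after which $p$ sends $x\#$ to $r$. The word $x$ is arbitrary after bit 0, and is generated by $A$ after bit 1.

If $A$ rejects some $x$, the word in which $q$ sends 1 and $p$ sends $x\#$ lies in $K\setminus\mathrm{Pre}(s_0)$. If $A$ is universal, it also has a path for each infinite word, by König's lemma. All conditions of Lemma 17 then hold. This proves the lower bound in Corollary 13(ii). ∎

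### D.2 Proof of Theorem 15

Let $f,g\colon\Delta^*\to\{a,b\}^*$ be non-erasing morphisms. It is undecidable whether there is a *solution* $x\in\Delta^+$ with $f(x)=g(x)$; this is Post's correspondence problem.

We use a first channel from $p$ to $q$ and a second from $p'$ to $q'$. *Reading* a letter on a channel means exchanging it there. The channels have the *formats* $\Delta^+\#$ and $\{a,b\}^*\#$. A *full pair* gives each channel either a word of its format, or an infinite word whose prefixes all extend to such words.

For $h\in\{f,g\}$, put $h(\#)=\#$ and define a deterministic automaton $C_h$. Each state reads one channel and allows every letter permitted by the format. The automaton repeatedly reads a letter $d$ on the first channel and then expects $h(d)$ on the second. The transition that reads an expected $\#$ is the *match*. After the first unexpected letter, $C_h$ alternates between the channels, skipping one whose word is complete, and stops when both are complete.

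Every full pair that does not lead to the match is read entirely by exactly one path of $C_h$. For infinite pairs this uses that $h$ is non-erasing. Define

$$G=(p\to q{:}\mathit{go}.\ p'\to q'{:}\mathit{go}.\ C_f)\ +\ (p'\to q'{:}\mathit{go}.\ p\to q{:}\mathit{go}.\ C_g).$$

We omit $\mathit{go}$ below. In each of the following variants, every word of a format occurs on some path. So the projections let the channels carry words of their formats independently.

**Part 1.** Delete the match transitions. The resulting type has the listed properties. If $x$ is a solution, the pair $(x\#,f(x)\#)$ gives a word of $K_{\rm end}\setminus\mathrm{End}(s_0)$. If there is no solution, every full pair is read by one of the branches. Every finite or infinite $K$-word extends to a full pair, so all conditions of Lemma 17 hold.

**Part 2.** Start from the type of part 1. Let $e$ be a new exchange on the first channel, and $z$ an exchange between two new roles. Replace the final state of $C_f$ by a tail with the maximal paths $e^nz^\omega$ $(n\ge1)$ and $e^\omega$. Replace that of $C_g$ by a tail with the maximal paths $z^ne^\omega$ $(n\ge1)$ and $z^\omega$. Insert one $z$ just before $C_g$.

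Distinct maximal paths in one branch are inequivalent. To compare the branches, count the occurrences of $e$ and $z$. The first branch gives $(0,0)$, $(n,\omega)$ or $(\omega,0)$. The second gives $(0,1)$, $(\omega,n+1)$ or $(0,\omega)$. Here $n\geq 1$, so these cases are disjoint.

Both $K_{\rm end}$ and $\mathrm{End}(s_0)$ are empty. Each tail covers any finite numbers of $e$ and $z$, so $K=\mathrm{Pre}(s_0)$ if there is no solution. A solution $x$ gives the pair $(x\#,f(x)\#)$, which yields a word of $K\setminus\mathrm{Pre}(s_0)$.

**Part 3.** Extend the formats to $\Delta^+\#\,e^*\{1,2\}$ and $\{a,b\}^*\#\,e^*\,0$, with new letters $e,0,1,2$. Allow only the end marker 1 in $C_f$, and only 2 in $C_g$. Keep the match. After it, read the first channel to its end, and then the second.

Each finite full pair is now read by exactly one terminating path. So the type is unambiguous, $K_{\rm end}=\mathrm{End}(s_0)$ and $K=\mathrm{Pre}(s_0)$.

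A full pair with a finite first word is read entirely by the branch of its end marker. Any other full pair is read entirely by $C_h$ unless it leads to the match of $C_h$. If there is no solution, one of the branches avoids its match, and the type is implementable by Lemma 17.

If $x$ is a solution, consider an infinite $K$-word in which $p$ sends $x\#e^\omega$ and $p'$ sends $f(x)\#e$. A path above it would pass a match and then stay on the first channel forever, so it would miss the last send of $p'$. Hence the type is not implementable in the strict semantics. ∎
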